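\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\ep}{\varepsilon}
\newcommand{\DX}{\Delta_i X}
\newcommand{\hIV}{\widehat{IV}}
\newcommand{\tIV}{\widetilde{IV}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\us}{\underline\sigma}
\newcommand{\os}{\overline\sigma}
\newcommand{\uphi}{\underline\varphi}
\newcommand{\ophi}{\overline\varphi}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{center}
{\large\bf EXACT MINIMAX RISK AND ADAPTIVE THRESHOLD ESTIMATION\\
OF THE INTEGRATED VOLATILITY IN MODELS WITH JUMPS}

\bigskip {\bf Summary}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

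\noindent An It\^o semimartingale is observed at $n$ equally spaced times.
Its drift is bounded, its squared diffusion coefficient is at most $M$, and
its L\'evy kernel integrates $|x|^r\wedge1$ to at most $L$. No regularity in
time is assumed. For every $r\in[0,2[$ we find the asymptotic minimax risk
for estimating the integrated volatility, with its exact constant, and we
show that the threshold method attains it. For $r\ge1$ the minimax root mean
square error is equivalent to $\frac L2\big((2-r)M\log n/n\big)^{1-r/2}$.
This closes the gap between the known upper and lower bounds on the class of
Jacod and Rei\ss. We also give a data driven threshold which needs no
knowledge of the class. The resulting estimator is asymptotically minimax
for $r<1$. For $r\ge 1$ it loses a factor 2, and we prove that every
estimator adapting to $r$ loses at least as much.

\bigskip\noindent{\it Key words}: discrete observations, integrated
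volatility, jump activity, threshold, minimax constant, adaptive estimation.

\section{Introduction}

Let a process $X$ evolve according to
\begin{equation}\label{model}
dX_t=b_t\,dt+\sigma_t\,dW_t+dJ_t,\qquad t\in\,]0,1],
\end{equation}
with $W$ a Brownian motion and $J$ the jump part, and let it be observed at
the times $t_i=ih$, $h=1/n$. The {\it threshold estimator} of the
{\it integrated volatility} $IV=\int_0^1\sigma_t^2dt$ is
$$\hIV(u)=\sum_{i=1}^n(\DX)^2I_{\{|\DX|\le u\}},\qquad
\DX=X_{t_i}-X_{t_{i-1}}.$$
Mancini (2006, theorem 4.1) proves that it is consistent if $u\to0$ and
$u^2/(h\log\frac1h)\to\infty$, when the infinite activity part of $J$ is
L\'evy. Her theorem asks only for pathwise bounds on $b$ and $\sigma$, and
nothing about their dynamics. Keeping this feature, we determine the size of
the error, the best threshold, and the smallest error that any estimator can
guarantee.

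Jacod (2008) treats general It\^o semimartingales with the thresholds
$u=h^\varpi$. Jacod and Rei\ss\ (2014) pose the minimax problem on the class
$\cS^r_A$ of It\^o semimartingales whose characteristics satisfy
$|b_t|+\sigma_t^2+\int(|x|^r\wedge1)F_t(dx)\le A$. They show that the
optimal error has order $n^{-1/2}$ if $r<1$. For $r\ge1$ they obtain the
upper bound $n^{-(2-r)/2+\epsilon}$, for any $\epsilon>0$. Their lower bound
is $n^{-1/2}$ if $r=1$ and $(n\log n)^{-(2-r)/2}$ if $r>1$. They attain it
within the L\'evy processes, and leave open whether it is attainable on
$\cS^r_A$. Liu (2026, corollary 3.9) shows that for $r>1$ it is not, by
raising the lower bound to $n^{-(2-r)/2}$. As noted there, this still leaves
a bracket between $n^{-(2-r)/2}$ and $n^{-(2-r)/2+\epsilon}$. Faster rates
are available if $\sigma$ and the jumps have more structure (Jacod and
Todorov, 2014; Liu, 2026).

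The choice of $u$ is studied by Figueroa-L\'opez and Nisen (2013) and by
Figueroa-L\'opez and Mancini (2019). The latter find that, for a Brownian
motion plus a symmetric $Y$-stable process, the mean square error of
$\hIV(u)$ is smallest at $u\sim\sqrt{(2-Y)\sigma^2h\log\frac1h}$. This is a
comparison among thresholds within one model. Boniece et al.\ (2023) prove
consistency and central limit theorems for data driven thresholds defined by
fixed point iterations.

We add three results to this literature. First, for $1\le r<2$ the minimax
root mean square error on $\cS_A^r$ is equivalent to
\begin{equation}\label{headline}
\frac A2\Big(\frac{(2-r)A\log n}{n}\Big)^{1-r/2},
\end{equation}
and a threshold estimator, shifted by a constant, attains it. So the lower
bounds above are not sharp, and the rate $n^{-1/2}$ is lost already at
$r=1$. Second, when the three characteristics are bounded separately we find
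the minimax constant on the whole range $0\le r<2$. Third, one data driven
threshold is rate optimal on all these classes at once. With separate bounds
it is asymptotically minimax for $r<1$. For $r\ge1$ its risk is twice the
minimax risk, which is the least possible for an estimator adapting to $r$.

Section 2 defines the classes and the thresholds. Section 3 contains the
consistency theorem and the error bounds. Sections 4 and 5 give the minimax
risk for $r<1$ and for $r\ge1$ respectively, and section 6 sums up.

\section{The framework}

Each process is defined on its own filtered space
$(\Omega,\cF,(\cF_t),P)$, satisfying the usual conditions. Except in
section 3.1, $X$ is an It\^o semimartingale: its jump measure $\mu$ has
compensator $dt\,F_t(dx)$. When $r\ge1$ we take in (\ref{model})
\begin{equation}\label{trunc}
dJ_t=\int_{|x|\le1}x\,\big(\mu(dt,dx)-dt\,F_t(dx)\big)
+\int_{|x|>1}x\,\mu(dt,dx),
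\end{equation}
while when $r<1$ we take for $J$ the plain sum of the jumps. Fix $B,L>0$ and
$0\le m<M$. For $0\le r<2$, the class $\cS^r$ consists of all $X$ such that
a.s., for all $t$,
\begin{equation}\label{class}
|b_t|\le B,\qquad m\le\sigma_t^2\le M,\qquad
\int(|x|^r\wedge1)F_t(dx)\le L .
\end{equation}
Any dependence among $b$, $\sigma$, $W$ and the jumps is allowed. The class
$\cS_A^r$ of the introduction is defined using (\ref{trunc}) for every $r$.
It is contained in the class $\cS^r$ with $B=M=L=A$ and $m=0$.

An estimator $T_n$ is a measurable function of $(X_{t_0},\dots,X_{t_n})$.
Writing $\|\cdot\|$ for the $L^2(P)$ norm, its risk on a class $\cC$ and the
minimax risk are
$$\cR(T_n,\cC)=\sup_{X\in\cC}\|T_n-IV\|,\qquad
\cR_n(\cC)=\inf_{T_n}\cR(T_n,\cC).$$

The data driven threshold is obtained by moving up a grid until the number
of exceedances stops halving. Set $d=(\log n)^{1/4}$ and, for $k\ge0$,
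$v_k=kd\sqrt h$ and $N_k=\#\{i:|\DX|>v_k\}$. Define
\begin{equation}\label{rule}
\hat k=\min\{k\ge1:\ N_k\ge N_{k-1}/2\},\qquad \hat u=v_{\hat k}.
\end{equation}
If $\hat k\ge2$ then $1\le N_{\hat k-2}\le n2^{2-\hat k}$. Thus we always
have $1\le\hat k\le2+\log_2n$.

\medskip\noindent{\bf Further notations.} We set
$$\ell=\log n,\qquad s=1-\frac r2,\qquad \ep=Lh^s,\qquad
u_*=\sqrt{(2-r)Mh\ell},\qquad \rho_n=Lu_*^{2-r}=\ep\,(2sM\ell)^s .$$
Note that $\ep=o(\rho_n)$. Moreover $\rho_n=o(\sqrt h)$ if $r<1$, and
$\sqrt h=o(\rho_n)$ if $r\ge1$.\\
$E_{i-1}$ and $P_{i-1}$ indicate conditioning on $\cF_{t_{i-1}}$.\\
$\Delta X_t=X_t-X_{t-}$; $\sigma.W=\int_0^\cdot\sigma_tdW_t$; $\sgn(0)=1$.\\
The letter $c$ stands for a positive constant which may change from line to
line. In the upper bounds, constants, $o(\cdot)$ terms and the phrase ``for
large $n$'' are deterministic and uniform in $i$ and in $X\in\cS^r$.

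\section{The threshold estimator}

\subsection{Consistency}

The optimal thresholds have the order $\sqrt{h\log\frac1h}$, which the
condition in Mancini (2006) excludes. So we begin with an elementary
extension of her theorem. For finite activity L\'evy models, compare
Figueroa-L\'opez and Nisen (2013).

\begin{Theorem}\label{cons}
Let $X$ be any semimartingale with continuous martingale part $\sigma.W$.
If $u=u_n$ are positive random variables with $u\to0$ and $u^2/h\to\infty$
in probability, then $\hIV(u)\to IV$ in probability. This applies in
particular to $u=\hat u$. A deterministic threshold is consistent for all
such $X$ only if it satisfies both conditions.
\end{Theorem}

\begin{proof}
Put $x_i=\Delta_i(\sigma.W)$ and $y_i=\DX-x_i$. For real $x,y$ we have
$$\big|(x+y)I_{\{|x+y|\le u\}}-x\big|\le2(|y|\wedge u)+2|x|I_{\{|x|>u/2\}}.$$
Indeed, if $|x+y|\le u$ then either $|y|\le2u$ or $|x|\ge|y|/2>u$. If
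$|x+y|>u$ then either $|x|>u/2$ or $|x|\le|y|\wedge u$. Since
$\sum x_i^2\to IV$, by the triangle inequality in $\mathbb R^n$ it is enough
to show that $\sum y_i^2\wedge u^2$ and $\sum x_i^2I_{\{|x_i|>u/2\}}$ tend
to zero in probability.

The finitely many intervals with a jump larger than $\delta$ in modulus
contribute at most $u^2$ each to the first sum. The rest is bounded by the
sum of the squared increments of $X-\sigma.W$ deprived of those jumps, which
tends to $\sum_{t\le1}(\Delta X_t)^2I_{\{|\Delta X_t|\le\delta\}}$. Now let
$\delta\to0$.

For the second sum write $x_i=x_i'+x_i''$, where
$x_i'=\Delta_i((\sigma I_{\{|\sigma|\le k\}}).W)$. For fixed $z>0$, with
probability tending to one the sum is at most
$4\sum (x_i')^2I_{\{|x_i'|>z\sqrt h\}}+4\sum (x_i'')^2$. The first term has
mean at most $ck^4/z^2$, and the second tends to
$4\int_0^1\sigma_t^2I_{\{|\sigma_t|>k\}}dt$. Let $z\to\infty$ and then
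$k\to\infty$.

Finally, if $u\ge\delta>0$ along a subsequence, consistency fails for a
Poisson process with jumps of size $\delta$. If $u^2/h$ is bounded along a
subsequence, it fails for $X=W$.
\end{proof}

\subsection{Error bounds}

Call a jump {\it large} if its modulus exceeds $\sqrt h$. Let $J^h$ be the
sum of the large jumps, and set
$$U=X-X_0-J^h,\qquad V=\sum_{i=1}^n(\Delta_iU)^2 .$$

\begin{Theorem}\label{upper}
Let $0<r<2$. Uniformly on $\cS^r$ we have $\|V-IV\|\le c(\sqrt h+\ep)$, and
the following bounds hold with suitable random variables $R_n\ge0$.

1) If $u$ is deterministic, $u\ge u_*+\sqrt h$ and $u\to0$, then
$$-R_n\le\hIV(u)-V\le Lu^{2-r}+R_n,\qquad \|R_n\|=o(u^{2-r}).$$

2) For the threshold (\ref{rule}),
$$-R_n\le\hIV(\hat u)-V\le\rho_n+R_n,\qquad \|R_n\|=o(\rho_n).$$
\end{Theorem}

Thus, to first order, the error caused by the large jumps is nonnegative.
This is the source of the factor $\frac12$ in (\ref{headline}). We prepare
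the proof with three observations and a lemma.

\smallskip
$\bullet$ By (\ref{class}), for $0<u\le1$,
\begin{equation}\label{F}
\int(x^2\wedge u^2)F_t(dx)\le Lu^{2-r},\qquad F_t(|x|>\sqrt h)\le\ep/h .
\end{equation}

$\bullet$ The drift of $U$ is $b_t-\int_{\sqrt h<|x|\le1}xF_t(dx)$ if
$r\ge1$, and $b_t+\int_{|x|\le\sqrt h}xF_t(dx)$ if $r<1$. In both cases it
is bounded by $B+Lh^{(1-r)/2}$. For $t\in[0,1]$ define
$$U^i_t=h^{-1/2}(U_{t_{i-1}+th}-U_{t_{i-1}}),\qquad
\cF^i_t=\cF_{t_{i-1}+th},\qquad \xi_i=U^i_1 .$$
Then $U^i$ is the sum of three terms: a drift with rate bounded by
$\kappa=B\sqrt h+\ep$; a continuous martingale $Y^i$ with
$d\langle Y^i\rangle_t\le M\,dt$; and a purely discontinuous martingale with
jumps bounded by 1, whose predictable bracket grows at rate at most $\ep$.
On this time scale the large jumps have intensity at most $\ep$. We denote
by $\Omega_i$ the event that $]t_{i-1},t_i]$ contains a large jump.

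$\bullet$ If $\eta_i$ is $\cF_{t_i}$-measurable, $|E_{i-1}\eta_i|\le x$ and
$E\eta_i^2\le y$, then the orthogonality of martingale differences gives
\begin{equation}\label{sum}
\Big\|h\sum_{i=1}^n\eta_i\Big\|\le x+\sqrt{hy}.
\end{equation}

\begin{Lemma}\label{tails}
For large $n$ the following statements hold.

a) Let $\tau\le1$ be an $(\cF^i_t)$-stopping time and
$U^*=\sup_{\tau\le t\le1}|U^i_t-U^i_\tau|$. Given $\cF^i_\tau$, each moment
of $U^*$ is bounded by a constant, and
$P(U^*\ge x\,|\,\cF^i_\tau)\le3e^{-x^2/(2M)}$ for $0\le x\le\ell^{3/4}$.

b) $P_{i-1}(\Omega_i)\le\ep$, and $E_{i-1}[\xi_i^pI_{\Omega_i}]\le c\ep$ for
$p=2,4$.

c) With $\alpha=e^{-d^2/(10M)}$, for every $x\ge0$,
$$P_{i-1}(|\xi_i|>x+d)\le\alpha\,P_{i-1}(|\xi_i|>x).$$
\end{Lemma}

\begin{proof}
a) For $|y|\le1$ we have $e^{\lambda y}-1-\lambda y\le y^2e^{|\lambda|}$.
So, with $\psi(\lambda)=|\lambda|\kappa+M\lambda^2/2+\ep e^{|\lambda|}$, the
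process $\exp\{\lambda(U^i_t-U^i_\tau)-(t-\tau)\psi(\lambda)\}$, $t\ge\tau$,
is a supermartingale. The maximal inequality gives
$P(U^*\ge x|\cF^i_\tau)\le2e^{-\lambda x+\psi(\lambda)}$ for $\lambda\ge0$.
The choice $\lambda=1$ bounds the moments. The choice $\lambda=x/M$ gives
the tail bound, because $\lambda\kappa+\ep e^\lambda\to0$ uniformly in
$0\le\lambda\le\ell^{3/4}/M$.

b) The first bound follows from (\ref{F}). Let $K^i$ count the large jumps
in rescaled time, and let $\tau$ be the time of the first one. Since $U^i$
does not jump at $\tau$,
$$\xi_i^pI_{\Omega_i}\le c\int_0^1(U^i_{t-})^p\,dK^i_t
+c\,(U^i_1-U^i_{\tau\wedge1})^pI_{\{\tau\le1\}}.$$
By a) and the bound on the intensity of $K^i$, both terms have conditional
mean at most $c\ep$.

c) Let now $\tau=\inf\{t:|U^i_t|\ge x+d/2\}$. On $\{\tau\le1\}$ we have
$x+d/2\le|U^i_\tau|\le x+d/2+1$. Hence by a)
\begin{align*}
P_{i-1}(|\xi_i|>x+d)&\le3e^{-(d/2-1)^2/(2M)}\,P_{i-1}(\tau\le1),\\
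P_{i-1}(|\xi_i|>x)&\ge\big(1-3e^{-d^2/(8M)}\big)\,P_{i-1}(\tau\le1).
\end{align*}
The claim follows since $d\to\infty$.
\end{proof}

\begin{proof}[Proof of the theorem]
Put $\zeta_i=\xi_i^2-\langle Y^i\rangle_1$, so that $V-IV=h\sum\zeta_i$. By
It\^o's formula,
$\zeta_i=2\int_0^1U^i_{t-}dU^i_t+\sum_{t\le1}(\Delta U^i_t)^2$, whence
\begin{equation}\label{zeta}
|E_{i-1}\zeta_i|\le2\kappa\int_0^1E_{i-1}|U^i_t|\,dt+\ep .
\end{equation}
Since $E\zeta_i^2\le c$, (\ref{sum}) gives $\|V-IV\|\le c(\sqrt h+\ep)$.

Next define
$$D=h\sum_i\xi_i^2I_{\Omega_i},\qquad
G(u)=h\sum_i\xi_i^2I_{\{\sqrt h|\xi_i|>u\}},\qquad
H(u)=\sum_i\big((\DX)^2\wedge u^2\big)I_{\Omega_i},$$
and $\tIV(u)=\sum_i(\DX)^2\wedge u^2$. Outside $\Omega_i$ we have
$\DX=\sqrt h\,\xi_i$. Therefore, for all $u$ simultaneously,
\begin{equation}\label{sandwich}
V-D-G(u)\le\hIV(u)\le\tIV(u)\le V+H(u).
\end{equation}
Since $h=o(\ep)$, lemma \ref{tails} b) and (\ref{sum}) give $\|D\|\le c\ep$.

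\smallskip
1) Let $x=\sqrt{2sM\ell}+1$, so that $u\ge x\sqrt h$. We split at
$|\xi_i|=\ell^{3/4}$ and use lemma \ref{tails} a) and the Cauchy--Schwarz
inequality. For $p=2,4$ this gives
$$E_{i-1}[\xi_i^pI_{\{|\xi_i|>x\}}]\le
3\ell^3h^se^{-\sqrt{2s\ell/M}}+c\,e^{-\ell^{3/2}/(4M)}\le c\ep .$$
So $\|G(u)\|\le c\ep$ by (\ref{sum}), and the left inequality is proved.

For the right inequality let $H'=\sum_i(\Delta_iJ^h)^2\wedge u^2$. The
quantity $|\Delta_iJ^h|\wedge u$ is at most the sum of
$|\Delta X_t|\wedge u$ over the large jumps in $]t_{i-1},t_i]$. In the
square of that sum, the diagonal terms have conditional mean at most
$hLu^{2-r}$. By (\ref{F}) and Cauchy--Schwarz,
$$\Big(\int_{|y|>\sqrt h}(|y|\wedge u)F_t(dy)\Big)^2\le\frac\ep h\,Lu^{2-r}.$$
So, compensating twice, the off-diagonal terms have conditional mean at most
$\ep hLu^{2-r}$. Thus $H'\le(1+\ep)Lu^{2-r}+R'$, where $R'$ is the sum of
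the conditionally centered terms of $H'$. The terms of $H'$ lie in
$[0,u^2]$, hence $\|R'\|^2\le u^2EH'\le cu^{4-r}$. As $r>0$, we get
$\|R'\|=o(u^{2-r})$. Finally $H(u)\le(1+\eta)H'+(1+\eta^{-1})D$ for all
$\eta>0$. Taking $\eta=\ell^{-s/2}$ we obtain
\begin{equation}\label{H}
\big\|(H(u)-Lu^{2-r})^+\big\|=o(u^{2-r}),
\end{equation}
and 1) follows from (\ref{sandwich}).

\smallskip
2) We first prove the \underline{right inequality}. Let
$j=\lceil u_*/(d\sqrt h)\rceil+1$ and $u=v_j$. Then $j\to\infty$,
$u\ge u_*+\sqrt h$ and $u\sim u_*$. If $\hat k\le j$, then
$\tIV(\hat u)\le\tIV(u)$. If $\hat k>j$, then $N_k\le2^{j-k}N_j$ for
$j\le k<\hat k$, and so
$$\tIV(\hat u)-\tIV(u)\le\sum_{k=j}^{\hat k-1}N_k(v_{k+1}^2-v_k^2)
\le(4j+6)d^2hN_j\le\frac{10}j\,u^2N_j .$$
Since $u^2N_j\le G(u)+H(u)$, in both cases
$$\hIV(\hat u)\le V+H(u)+\frac{10}j\big(G(u)+H(u)\big).$$
The claim follows from (\ref{H}) and $\|G(u)\|\le c\ep$.

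For the \underline{left inequality} it suffices, by (\ref{sandwich}), to
show that $\|G(\hat u)\|\le c\ep$. Let $N_k'=\#\{i:|\xi_i|>kd\}$ and
$K=\sum_iI_{\Omega_i}$. Then $|N_k-N'_k|\le K$, and $\|hK\|\le c\ep$ by
(\ref{sum}). Fix $k\ge1$ and put
$\eta_i=I_{\{|\xi_i|>kd\}}-4\alpha I_{\{|\xi_i|>(k-1)d\}}$. By lemma
\ref{tails} c), for large $n$,
$$E_{i-1}e^{\eta_i}\le1+P_{i-1}\big(|\xi_i|>(k-1)d\big)
\big[(e-1)\alpha-(1-e^{-4\alpha})(1-\alpha)\big]\le1 .$$
Hence $P(N'_k>4\alpha N'_{k-1}+\ell^2)\le e^{-\ell^2}$. Consider the event
$$\mathcal G=\Big\{\max_i|\xi_i|\le\ell^{3/4}\Big\}\cap
\Big\{N'_k\le4\alpha N'_{k-1}+\ell^2\ \mbox{ for }1\le k\le2+\log_2n\Big\}.$$
By the last bound and lemma \ref{tails} a), $P(\mathcal G^c)$ tends to zero
faster than any power of $h$. Since $G(\hat u)\le V$ and $EV^4\le c$, we
have $\|G(\hat u)I_{\mathcal G^c}\|=o(\ep)$.

The definition of $\hat k$ gives
$N'_{\hat k-1}\le2N_{\hat k}+K\le2N'_{\hat k}+3K$. So on $\mathcal G$ we
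have $N'_{\hat k}\le8\alpha N'_{\hat k}+12\alpha K+\ell^2$, and as soon as
$8\alpha\le\frac12$,
$$G(\hat u)\le h\ell^{3/2}N'_{\hat k}\le24\,\alpha\ell^{3/2}\,hK+2h\ell^{7/2}.$$
The right hand side has norm $o(\ep)$, because $\alpha\ell^{3/2}\to0$ and
$s<1$.
\end{proof}

\noindent{\bf Remarks.}

i) Let $r<1$ and $\frac1{4-2r}<\varpi<\frac12$. The theorem shows that
$\|\hIV(\hat u)-\hIV(h^\varpi)\|=o(\sqrt h)$ on $\cS^r$. So the central
limit theorems known for these power thresholds carry over to $\hat u$.

ii) Boniece et al.\ (2023) also analyze their random thresholds by
separating the intervals which contain large jumps. The rule (\ref{rule})
rests on lemma \ref{tails} c): whatever $\sigma$ does, the tail of an
increment of $U$ drops sharply at every step of the grid.

\section{Low activity jumps}

When $r<1$ the error due to the jumps is negligible, and the rate $\sqrt h$
is known. The minimax constant, however, is not the $\sqrt2M$ suggested by
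the central limit theorem. A bounded drift may react to $W$ within each
sampling interval, and this produces a bias of order $\sqrt h$. Define
$$\beta=\frac{4B}3\sqrt{\frac{2M}\pi},\qquad
\Lambda=\Big\|\max_{0\le t\le1}\big(\sqrt2\,MW_t+\beta t\big)\Big\| .$$

\begin{Theorem}\label{low}
If $0\le r<1$, then
$\ \cR_n(\cS^r)\sim\cR(\hIV(\hat u),\cS^r)\sim\Lambda\sqrt h$.
\end{Theorem}

\begin{proof}
1) We start with the \underline{upper bound}. Since
$\cS^0\subset\cS^{1/2}$, we may assume $r>0$. Let
$Z_k=\sqrt h\sum_{i\le k}\zeta_i$, so that $Z_n=\sqrt n(V-IV)$. By theorem
\ref{upper} it is enough to show that $\limsup\|Z_n\|\le\Lambda$ along any
sequence of processes in $\cS^r$.

Given $\cF_{t_{i-1}}$, the $L^2$ norm of $U^i_t-Y^i_t$ is at most
$\kappa+\sqrt\ep$ and its higher moments are bounded. So its conditional
$L^4$ norm is $o(1)$. Writing $Y^i$ as a time changed Brownian motion, and
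using optional stopping, we get $E_{i-1}|Y^i_t|\le\sqrt{2Mt/\pi}$. Moreover
$$E_{i-1}\big((Y^i_1)^2-\langle Y^i\rangle_1\big)^2
=4E_{i-1}\int_0^1(Y^i_t)^2d\langle Y^i\rangle_t\le2M^2 .$$
As $\ep=o(\sqrt h)$, these facts and (\ref{zeta}) yield
$$|E_{i-1}\zeta_i|\le(\beta+o(1))\sqrt h,\qquad E_{i-1}\zeta_i^2\le\lambda_n,$$
for some constants $\lambda_n\to2M^2$.

Put $\zeta_i'=\sgn(Z_{i-1})(\zeta_i-E_{i-1}\zeta_i)$ and
$\Psi(z)=\max_{0\le j\le n}\sum_{j<i\le n}(\sqrt h\,z_i+\beta h)$. Let $j$
be the last index with $\sgn Z_j\ne\sgn Z_{j-1}$, or $j=0$ if there is none.
Then $|Z_j|\le\sqrt h\max_i|\zeta_i|$, and
$|Z_i|-|Z_{i-1}|=\sqrt h\,\sgn(Z_{i-1})\zeta_i$ for $i>j$. Hence
$$|Z_n|\le\Psi(\zeta')+\sqrt h\max_i|\zeta_i|+o(1).$$
The middle term vanishes in $L^2$, since $E\zeta_i^4\le c$.

Now let $\zeta_i''=\zeta_i'+(\lambda_n-E_{i-1}(\zeta_i')^2)^{1/2}\epsilon_i$,
where the $\epsilon_i$ are i.i.d.\ standard normal and independent of $\cF$.
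Since $\Psi^2$ is convex, the conditional Jensen inequality gives
$\|\Psi(\zeta')\|\le\|\Psi(\zeta'')\|$. The $\zeta''_i$ are martingale
differences with conditional variance $\lambda_n$ and bounded fourth
moments. By the martingale invariance principle (Hall and Heyde, 1980,
ch.~4), $\sqrt h\sum_{i\le nt}\zeta''_i$ converges in law, as a process, to
$\sqrt2MW_t$. Also $\Psi(\zeta'')$ is bounded in $L^4$, by the Doob and
Burkholder inequalities. Reversing time in the limit, we obtain
$\|\Psi(\zeta'')\|\to\Lambda$.

\smallskip
2) For the \underline{lower bound} we build a continuous process whose drift
is cancelled at the sampling times by a small change of $\sigma$. Integrating
over $t$ the martingale representation of $\sgn(W_t)$ gives
\begin{equation}\label{clark}
\int_0^1\sgn(W_t)\,dt=\int_0^1w(t,W_t)\,dW_t,\qquad
w(t,y)=\int_0^{1-t}\sqrt{\frac2{\pi v}}\,e^{-y^2/(2v)}dv\in[0,2].
\end{equation}
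Multiplying by $W_1$ and taking expectations, we find
$E\int_0^1w(t,W_t)dt=\int_0^1E|W_t|dt=\frac23\sqrt{2/\pi}$.

Fix an integer $k\ge2$ and $m<M'<M''<M$. Let $\theta_1,\dots,\theta_k$ be
i.i.d.\ and $\cF_0$-measurable, with $\log\theta_j$ uniform on
$[\log M',\log M'']$. Divide $\{1,\dots,n\}$ into $k$ consecutive blocks
$\mathcal I_j$, of sizes $n_j\sim n/k$. Set
$$\chi_j=\frac1{n_jh}\sum_{i\in\mathcal I_j}(\Delta_iW)^2,\qquad
g_j=\sqrt{\frac{n_j}2}\,(\chi_j-1),\qquad
S_j=S_{j-1}+M\sqrt{\frac2k}\,g_j+\frac{\beta e_j}k,$$
where $S_0=0$, $e_1=0$ and $e_j=\sgn S_{j-1}$ for $j\ge2$. For
$i\in\mathcal I_j$ and $t\in[0,1[$ let
$W^i_t=h^{-1/2}(W_{t_{i-1}+th}-W_{t_{i-1}})$ and
$$b_{t_{i-1}+th}=e_jB\sgn(W^i_t),\qquad
\sigma_{t_{i-1}+th}=\sqrt{\theta_j}-e_jB\sqrt h\,w(t,W^i_t).$$
With $X_0=0$ and $J=0$, this defines a process in $\cS^r$ for large $n$. By
(\ref{clark}), $\DX=\sqrt{\theta_j}\,\Delta_iW$ for $i\in\mathcal I_j$. With
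$RV=\sum(\DX)^2$, the law of large numbers gives
$$\Big\|\sqrt n(RV-IV)-\sum_{j=1}^k\Big(\theta_j\sqrt{\frac2k}\,g_j
+\frac{\beta e_j}k\sqrt{\frac{\theta_j}M}\Big)\Big\|\to0 .$$
So, given $k$ and $\delta>0$, we can take $M'$ close enough to $M$ that
$\limsup\|\sqrt n(RV-IV)-S_k\|\le\delta$.

The observations are a function of the products $\theta_j\chi_j$ and of the
directions $\omega_j$ of the vectors $(\Delta_iW)_{i\in\mathcal I_j}$. The
families $(\theta_j)$, $(\omega_j)$, $(\chi_j)$ are independent, and
$\log\chi_j\to0$ in probability. Since $\log\theta_j$ is uniform, the total
variation distance between the laws of $(\theta_j\chi_j,\omega_j,\chi_j)_j$
and of $(\theta_j,\omega_j,\chi_j)_j$ tends to zero. Thus $S_k$, which is a
function of $(\chi_j)$, is asymptotically independent of the observations in
total variation. It converges in law to the variable $S$ given by the same
recursion with i.i.d.\ standard normal $g_j$. By symmetry, $ES=0$.

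Let $T_n$ be any estimators and $T_n'=\sqrt n(RV-T_n)$. Along a subsequence
on which $\|S_k-T'_n\|$ is bounded, the pair $(S_k,T_n')$ is tight, and each
limit point has independent components. So Fatou's lemma gives
$\liminf\|S_k-T_n'\|\ge\|S\|$, and
$$\liminf\sqrt n\,\|T_n-IV\|\ge\|S\|-\delta .$$
In the limit recursion we have
$|S_j|\ge|S_{j-1}|+M\sqrt{2/k}\,e_jg_j+\beta/k$ for $j\ge2$. Hence
$$|S|\ge\max_{1\le j\le k}\ \sum_{j<i\le k}
\Big(M\sqrt{\frac2k}\,e_ig_i+\frac\beta k\Big),$$
where $e_2g_2,\dots,e_kg_k$ are i.i.d.\ standard normal. As $k\to\infty$ the
right hand side converges in law to $\max_{t\le1}(\sqrt2MW_t+\beta t)$.
Therefore $\liminf_k\|S\|\ge\Lambda$, and $\delta$ is arbitrary.
\end{proof}

\section{High activity jumps}

We come to the main result. In this section $\cC^r$ denotes either the
family of classes $\cS^r$ or the family $\cS^r_A$. In the second case we set
$M=L=A$ in $u_*$ and $\rho_n$.

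\begin{Theorem}\label{high}
Let $1\le r<2$.

1) The minimax risk satisfies
$$\cR_n(\cC^r)\sim\frac{\rho_n}2
=\frac L2\Big(\frac{(2-r)M\log n}n\Big)^{1-r/2},$$
and it is asymptotically attained by $\hIV(u_*+\sqrt h)-\rho_n/2$.

2) The data driven threshold satisfies $\cR(\hIV(\hat u),\cC^r)\sim\rho_n$.

3) If $\cR(T_n,\cC^{r'})=o(\rho_n)$ for every $r'<r$, then
$\liminf\cR(T_n,\cC^r)/\rho_n\ge1$. This applies to any estimator which is
rate optimal on each $\cC^{r'}$, $r'<r$.
\end{Theorem}

As in Jacod and Rei\ss\ (2014), the lower bounds come from two processes
which the data cannot tell apart. As in Liu (2026), their laws at the
sampling times are identical.

\begin{Proposition}\label{pair}
Let $1\le r<2$ and $0<\lambda<1$. There is $r'<r$ such that, for all large
$n$, one can find $X^0\in\cC^r\cap\cC^{r'}$ and $X^1\in\cC^r$ for which
$(X^0_{t_i})_{i\le n}$ and $(X^1_{t_i})_{i\le n}$ have the same law, while
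their integrated volatilities satisfy
$$E\,IV^0-E\,IV^1\ge\lambda\rho_n .$$
\end{Proposition}

The idea is to give $X^1$ jumps of size slightly below $u_*$. A sampling
interval contains one with probability about $h^s$, and a Gaussian increment
reaches the same size much more often. (The same scale appears in the
detection of sparse normal mixtures; see Donoho and Jin, 2004.) The jumps
then change the density of an increment by a factor close to one, except in
the far tails, which we cover with a few additional jumps present in both
processes. Such a change can also be produced by a small change of $\sigma$.
For this last step we use the construction of Bass (1983), with a L\'evy
process in place of the Brownian motion.

Fix $0<\us\le\os$, $L'>0$, $\eta\in\,]0,1[$ and $\delta\in\,]0,\frac12[$.
Until the end of the proof of the proposition, constants may depend on these
numbers. Set
$$a_1=\os\sqrt{2s\ell},\qquad a=(1-2\delta)a_1,\qquad p=L'h^sa^{-r},\qquad
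\gamma=\frac{s\delta^2}5,\qquad p'=h^{s+\gamma}.$$
Let $W$, $Z$, $Z'$ be independent. Here $Z$ is compound Poisson with
intensity $p$ and jumps $\pm a$ of equal probability. The process $Z'$ is
compound Poisson with L\'evy measure
$$\nu'(dx)=\frac{e^{-|x|}-e^{-|x|/\sqrt{1-p'}}}{|x|}\,dx .$$
For each fixed $v\in\,]0,2]$,
\begin{equation}\label{mom}
\int|x|^v\nu'(dx)=2\Gamma(v)\big(1-(1-p')^{v/2}\big)\le cp' .
\end{equation}
The characteristic function of $Z'_1$ is
$\frac{1+(1-p')z^2}{1+z^2}=1-p'+\frac{p'}{1+z^2}$. Let $\uphi$, $\ophi$ be
the centered normal densities with variances $\us^2$, $\os^2$, and let
$q=\ophi*\frac12e^{-|\cdot|}$. Then the L\'evy process
$\Xi_t=\os W_t+Z'_t$ has at time 1 the density
$$q_0=(1-p')\ophi+p'q .$$
Note that $c^{-1}e^{-|y|}\le q(y)\le ce^{-|y|}$ and $|q'|\le q$. Finally
define
\begin{equation}\label{q1}
q_1(y)=q_0(y)+\frac{1-\eta}\eta\,\big(E\uphi(y-Z_1)-\uphi(y)\big).
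\end{equation}

\begin{Lemma}\label{transport}
For large $n$, $q_1$ is a probability density. There is an odd $C^1$
function $f$, with $\sup|f'-1|\le c\ell h^\gamma$, such that $f(\Xi_1)$ has
density $q_1$.
\end{Lemma}

\begin{proof}
We first show that, for large $n$,
\begin{equation}\label{ratio}
|q_1-q_0|\le h^\gamma q_0 .
\end{equation}
We separate the cases of zero, one and more jumps of $Z$, using
$\uphi(x)\le ce^{-|x|}$ in the last case. This gives
$$|E\uphi(y-Z_1)-\uphi(y)|\le p\,\uphi(y)+p\,\uphi(|y|-a)+c\,(pe^a)^2e^{-|y|}.$$
Here $p=h^{s+o(1)}$, $e^a=h^{-o(1)}$ and $\uphi\le c\,\ophi$. After division
by $q_0(y)$, the first term is at most $cp$, and the third is at most
$c(pe^a)^2/p'=h^{s-\gamma+o(1)}$. If $|y|\le(1-\delta)a_1$, the second is at
most
$$\frac{cp}{\ophi((1-\delta)a_1)}=h^{s-s(1-\delta)^2+o(1)}\le h^{s\delta+o(1)}.$$
If $|y|>(1-\delta)a_1$, then $x=|y|-a>\delta a_1$, and
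$$\uphi(x)\le c\,e^{-x}e^{-x^2/(4\os^2)}\le c\,e^{a-|y|}h^{s\delta^2/2}.$$
So in this case the second term, divided by $q_0(y)$, is at most
$c(p/p')e^ah^{s\delta^2/2}=h^{3\gamma/2+o(1)}$. All these exponents exceed
$\gamma$, and (\ref{ratio}) follows. In particular $q_1$ is positive. It is
also even and continuous, with integral one.

Let $Q_j(y)=\int_y^\infty q_j(x)dx$ and $f=Q_1^{-1}\circ Q_0$. Then $f$ is
odd and increasing, $f(\Xi_1)$ has density $q_1$, and
$f'(y)=q_0(y)/q_1(f(y))$. On $[0,\infty[$ we have $Q_0\le cq_0$, because the
analogous bound holds for both $\ophi$ and $q$. By (\ref{ratio}), for
$y\ge0$,
$$c^{-1}|f(y)-y|\le|\log Q_0(f(y))-\log Q_0(y)|
=\Big|\log\frac{Q_0(f(y))}{Q_1(f(y))}\Big|\le2h^\gamma .$$
Moreover $|q_0'|\le c\ell q_0$. In fact $|\ophi'(y)|\le c\ell\,\ophi(y)$ for
$|y|\le\ell$, while for $|y|>\ell$ we have
$|\ophi'(y)|\le ce^{-|y|}e^{-\ell^2/(4\os^2)}\le cp'q(y)$. Using
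(\ref{ratio}) again, we conclude that
$|\log f'(y)|\le c\ell|f(y)-y|+2h^\gamma\le c\ell h^\gamma$.
\end{proof}

\begin{proof}[Proof of proposition \ref{pair}]
Let $g(t,y)=Ef(y+\Xi_{1-t})$ and $Y_t=g(t,\Xi_t)$, for $t\in[0,1]$. Then $Y$
is a square integrable martingale, $Y_1$ has density $q_1$, and $Y_0=0$ by
symmetry. The function $g$ is continuous, it is $C^{1,2}$ for $t<1$, and
$|\partial_yg-1|\le c\ell h^\gamma$. By It\^o's formula, $Y$ has diffusion
coefficient $\os\,\partial_yg(t,\Xi_t)$, which is uniformly $\os+o(1)$. It
jumps only when $Z'$ does, and $|\Delta Y_t|\le2|\Delta Z'_t|$.

We define two martingales on $[0,1]$, according to an independent coin tossed
at time 0:
$$\begin{array}{c|cc}
 &\mbox{heads (probability $\eta$)}&\mbox{tails (probability $1-\eta$)}\\ \hline
\mbox{model 0}&Y&\us W\\
\mbox{model 1}&\Xi&\us W+Z
\end{array}$$
Their terminal values have the same density, since by (\ref{q1})
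$$\eta q_1+(1-\eta)\uphi=\eta q_0+(1-\eta)E\uphi(\cdot-Z_1).$$
Let $X^j$ start at 0 and be the concatenation of $n$ independent copies of
model $j$, each scaled by $h$ in time and by $\sqrt h$ in space. The samples
of $X^0$ and $X^1$ then have the same law.

Both processes are square integrable martingales with the same terminal law,
so $E[X^0]_1=E[X^1]_1$. By (\ref{mom}), the expected sum of the squared
jumps is $O(p')$ for $X^0$, and $(1-\eta)pa^2+O(p')$ for $X^1$. Therefore
\begin{equation}\label{gap}
E\,IV^0-E\,IV^1=(1-\eta)pa^2+O(p')
\sim(1-\eta)(1-2\delta)^{2-r}\,\frac{L'}L\Big(\frac{\os^2}M\Big)^s\rho_n .
\end{equation}

It remains to check the constraints. We take $r'=r-\gamma$.

On an interval with heads, both processes have $\sigma_t^2=\os^2+o(1)$. By
(\ref{mom}), for each fixed $v\in[r',2]$,
$$\int|x|^vF_t(dx)\le cp'h^{v/2-1}=c\,h^{\gamma+(v-r)/2}\to0 .$$
Under (\ref{trunc}) the drift of a martingale is $-\int_{|x|>1}xF_t(dx)$,
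which is $o(1)$ by the case $v=2$. The other convention is needed only if
$r'<1$. Then the drift is $-\int xF_t(dx)$, which is $o(1)$ by the case
$v=1$. All these bounds are deterministic.

On an interval with tails, $b_t=0$ and $\sigma_t=\us$. There $X^0$ has no
jumps, while for $X^1$
$$\int(|x|^r\wedge1)F_t(dx)=\frac ph\,(a\sqrt h)^r=L' .$$

For the classes $\cS^r$ we choose $\us^2=\os^2\in\,]m,M[$ and $L'=L$. For
the classes $\cS^r_A$ we choose $\us^2\le\os^2<A$ and $L'=A-\us^2$. In both
cases $X^0\in\cC^r\cap\cC^{r'}$ and $X^1\in\cC^r$ for large $n$. The
coefficient of $\rho_n$ in (\ref{gap}) exceeds $\lambda$ if $\eta$ and
$\delta$ are small, $\os^2$ is close to $M$ and, in the second case, $\us$
is small.
\end{proof}

\begin{proof}[Proof of theorem \ref{high}]
Since $r\ge1$, we have $\|V-IV\|=o(\rho_n)$. So by theorem \ref{upper} the
distance from the interval $[0,\rho_n]$ of each of the errors
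$\hIV(u_*+\sqrt h)-IV$ and $\hIV(\hat u)-IV$ has norm $o(\rho_n)$, uniformly
on $\cC^r$. This gives the upper bounds in 1) and 2).

Let $T_n$ be an estimator with finite risk on $\cC^r$, and take $X^0$, $X^1$
from proposition \ref{pair}. Then $T_n$ has the same mean under the two
processes, and hence
$$\|T_n(X^0)-IV^0\|+\|T_n(X^1)-IV^1\|\ge E\,IV^0-E\,IV^1\ge\lambda\rho_n .$$
The left hand side is at most $2\cR(T_n,\cC^r)$. It is also at most
$\cR(T_n,\cC^{r'})+\cR(T_n,\cC^r)$. Letting $\lambda\to1$, we get 1) and 3).

Finally, by theorem \ref{upper}, the risk of $\hIV(\hat u)$ on $\cC^{r'}$ is
$O(\sqrt h+(h\ell)^{1-r'/2})=o(\rho_n)$ for each $r'<r$. So 3) applies to
$\hIV(\hat u)$, and to any estimator which is rate optimal on those classes.
This also completes the proof of 2).
\end{proof}

\noindent{\bf Remarks.}

i) The lower bound also holds in probability, which is the sense used by
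Jacod and Rei\ss\ (2014) and Liu (2026). In fact $IV^0$ and $IV^1$ are
averages of $n$ bounded i.i.d.\ variables, so their standard deviations are
$O(\sqrt h)=o(\rho_n)$. Hence, for every $\lambda<1$,
$$\liminf_n\ \inf_{T_n}\ \sup_{X\in\cC^r}
P\big(|T_n-IV|\ge\lambda\rho_n/2\big)\ge\tfrac12 .$$

ii) The processes $X^0$ and $X^1$ have c\`adl\`ag volatility and finitely
many jumps, so the lower bound already holds among such processes. The
constant in 1) does not depend on $B$ or $m$: confining $\sigma^2$ to a
narrow fixed band below $M$ does not reduce it.

iii) No deterministic threshold with $u\to0$ and $u^2/(h\ell)\to\infty$ is
rate optimal on $\cS^r$ for $r\ge1$. To see this, add to $\sqrt MW$
independent symmetric jumps $\pm u/2$ with intensity $L(u/2)^{-r}$. An
increment with exactly one jump is retained with probability tending to one.
So the bias of $\hIV(u)$ is at least $(1+o(1))L(u/2)^{2-r}$, which is of
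larger order than $\rho_n$.

\section{Conclusions}

When only bounds on the characteristics are known, the threshold method is
optimal up to the constant. On $\cS^r$ the minimax risk is equivalent to
$\Lambda/\sqrt n$ for $r<1$, and to $\frac L2((2-r)M\log n/n)^{1-r/2}$ for
$r\ge1$. The second formula also holds on the class of Jacod and Rei\ss,
with $M=L=A$. The level $u_*$ has the form found by Figueroa-L\'opez and
Mancini (2019) for stable jumps. Here, after centering, it is optimal among
all estimators. The rule (\ref{rule}) is consistent for every semimartingale
of the form (\ref{model}), and on each $\cS^r$ it has the smallest
asymptotic risk compatible with adaptation to $r$.

Some limits should be stated. For $r<1$ we have computed the constant under
the separate bounds (\ref{class}). Under the joint bound defining $\cS^r_A$
we recover only the known rate. The least favorable processes depend on $n$,
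and their volatility moves within the sampling intervals, so our lower
bounds do not apply to classes with a prescribed smoothness of $\sigma$.
Lastly, the results are asymptotic, and we have not studied the behavior of
(\ref{rule}) in finite samples.

\bigskip
{\small\centerline{\bf References}\medskip

{\sc Bass}, R.F. (1983). Skorokhod imbedding via stochastic integrals.
{\it S\'eminaire de Probabilit\'es XVII}, Lecture Notes in Mathematics 986,
Springer, 221--224

{\sc Boniece}, B.C., {\sc Figueroa-L\'opez}, J.E., {\sc Han}, Y. (2023).
Data-driven fixed-point tuning for truncated realized variations.
arXiv:2311.00905

{\sc Donoho}, D., {\sc Jin}, J. (2004). Higher criticism for detecting
sparse heterogeneous mixtures. {\it The Annals of Statistics} 32, 962--994

{\sc Figueroa-L\'opez}, J.E., {\sc Mancini}, C. (2019). Optimum thresholding
using mean and conditional mean squared error. {\it Journal of Econometrics}
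208, 179--210. arXiv:1708.04339

{\sc Figueroa-L\'opez}, J.E., {\sc Nisen}, J. (2013). Optimally thresholded
realized power variations for L\'evy jump diffusion models. {\it Stochastic
Processes and their Applications} 123, 2648--2677

{\sc Hall}, P., {\sc Heyde}, C.C. (1980). {\it Martingale limit theory and
its application}. Academic Press

{\sc Jacod}, J. (2008). Asymptotic properties of realized power variations
and related functionals of semimartingales. {\it Stochastic Processes and
their Applications} 118, 517--559

{\sc Jacod}, J., {\sc Reiss}, M. (2014). A remark on the rates of
convergence for integrated volatility estimation in the presence of jumps.
{\it The Annals of Statistics} 42, 1131--1144

{\sc Jacod}, J., {\sc Todorov}, V. (2014). Efficient estimation of
integrated volatility in presence of infinite variation jumps. {\it The
Annals of Statistics} 42, 1029--1069

{\sc Liu}, Y. (2026). Volatility of volatility and leverage under
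infinite-variation jumps: a square-root law. arXiv:2612.00542

{\sc Mancini}, C. (2006). Non parametric threshold estimation for models
with stochastic diffusion coefficient and jumps. arXiv:math/0607378.
Published in {\it Scandinavian Journal of Statistics} 36 (2009), 270--296
}

\end{document}
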